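# Almost optimal query bounds for approximate hitting set, with lower bounds for lossy kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnu, Ghosh, Kolay, Mishra and Saurabh showed that deciding whether a $d$-uniform hypergraph has a hitting set of size $k$ takes about $k^d$ queries to the Generalized $d$-partite Independent Set (GPIS) oracle. About $k$ queries suffice for a $d$-approximation. We study the ratios in between.

For every $d\ge3$, we prove that some ratio $1+\Omega(1/d)$ still requires $k^{d-o(1)}$ queries. For every constant ratio $\alpha$, we show that the optimal exponent of $k$ is $d/\lfloor\alpha\rfloor$, up to an additive constant that depends only on $\alpha$.

Both lower bounds carry over to the size of approximate kernels, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Thus the kernel lower bound of Dell and van Melkebeek survives approximation, and no constant ratio allows kernels of size $f(d)k^{O(1)}$. One ingredient is a $d$-uniform hypergraph with $n^{d-o(1)}$ hyperedges that decomposes into induced matchings of linear size.

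## 1 Introduction

An instance of $d$-Hitting-Set with a solution of size $k$ can be reduced to $O(k^d)$ of its hyperedges. For exact computation, the exponent $d$ is optimal in two senses. An algorithm that sees the hypergraph through subset queries needs $\Omega(k^d)$ of them [6]. A polynomial-time algorithm that sees the whole hypergraph cannot compress it to $O(k^{d-\epsilon})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [10].

Neither proof excludes a much cheaper approximation. The hard instances of [6], for example, have optimum $k$ or $k+1$. At the other extreme, a maximal packing gives a $d$-approximation from only $O(k)$ hyperedges. This paper asks how the exponent falls as the ratio grows.

### 1.1 The query model

Let $\mathcal H$ be a $d$-uniform hypergraph whose $n$ vertices are known and whose hyperedges are hidden. We use the following oracle of Bishnu et al. [6].

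**GPIS oracle.** A query consists of pairwise disjoint vertex sets $A_1,\dots,A_d$. The answer is Yes if and only if some hyperedge has a vertex in every $A_i$.

Only queries are counted, and other computation is free.

### 1.2 Problem definition and our results

Write $\tau(\mathcal H)$ for the minimum size of a hitting set, and let $\alpha\ge1$.

> **$\alpha$-Gap-$d$-Hitting-Set**
>
> **Input:** A $d$-uniform hypergraph $\mathcal H$ and a positive integer $k$.
>
> **Output:** Accept if $\tau(\mathcal H)\le k$, and Reject if $\tau(\mathcal H)>\alpha k$. Otherwise either answer is allowed.

Query algorithms may be randomized and must succeed with probability at least $2/3$.

An *$\alpha$-approximate kernel* of size $f(k)$ [17] is a pair of deterministic polynomial-time algorithms. The first maps $(\mathcal H,k)$ to an instance of at most $f(k)$ bits. The second lifts any $\beta$-approximate solution of that instance to an $\alpha\beta$-approximate solution of $(\mathcal H,k)$. Here a hitting set $S$ has value $\min\{|S|,k+1\}$. If the small instance may belong to a different problem, the pair is an *$\alpha$-approximate compression*.

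**Theorem 1.1 (Lower bound for small ratios).** *There is an absolute constant $c>0$ such that the following hold for every $d\ge3$ and $\alpha=1+c/d$.*

*(i) $\alpha$-Gap-$d$-Hitting-Set requires $k^{d-o(1)}$ GPIS queries, even when $n=O(k)$.*

*(ii) Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $d$-Hitting-Set has no $\alpha$-approximate kernel or compression of size $O(k^{d-\epsilon})$, for any $\epsilon>0$.*

Both exponents match the upper bounds for the exact problem.

**Theorem 1.2 (Lower bound for every ratio).** *For every $\alpha\ge1$ there is a constant $c_\alpha$ such that the following hold for all $d>c_\alpha\lfloor\alpha\rfloor$.*

*(i) $\alpha$-Gap-$d$-Hitting-Set requires $\Omega(k^{d/\lfloor\alpha\rfloor-c_\alpha})$ GPIS queries, even when $n=O(k)$.*

*(ii) Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $d$-Hitting-Set has no $\alpha$-approximate kernel or compression of size $O(k^{d/\lfloor\alpha\rfloor-c_\alpha})$.*

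**Theorem 1.3 (Upper bound).** *For all fixed $d$ and $\alpha\ge1$, $\alpha$-Gap-$d$-Hitting-Set can be solved with $k^{1+(d-1)/\lfloor\alpha\rfloor}\log^{O(1)}n$ GPIS queries.*

So for large $d$ the exponent is a staircase in $\alpha$. It is $d-O_\alpha(1)$ for every $\alpha<2$, at most $(d+1)/2$ at $\alpha=2$, and it drops again at each further integer.

The query lower bounds are proved by communication arguments. They therefore also bound passes times space for algorithms that read a stream of hyperedges, with repetitions allowed.

Theorem 1.1 rests on the following construction. A matching in a hypergraph is *induced* if its vertices span no other hyperedge.

**Theorem 1.4.** *For every $d\ge3$ and infinitely many $n$, there is a $d$-partite $d$-uniform hypergraph with $n$ vertices in each part whose hyperedges can be partitioned into $n^{d-1-o(1)}$ induced matchings, each of size at least $n/101$.*

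### 1.3 Related Works

Lokshtanov, Panolan, Ramanujan and Saurabh [17] introduced approximate kernels. For Hitting-Set parameterized by the number of vertices, their lower bound covers kernels but not compressions. Corollary 5.2 handles compressions for every constant ratio.

Fomin et al. [14] asked how far approximation can reduce kernel size for $d$-Hitting-Set. They achieved a ratio slightly below $d$ with constantly many oracle calls of size $O(k^{1+\epsilon})$. Sheng and Xiao [18] recently gave an exact randomized kernel with a near-linear number of vertices. This is consistent with our bounds, which count bits.

Assadi [4] found the space–approximation trade-off for multi-pass set cover, where hyperedges have unbounded size. For constant $d$ and constant $\alpha>1$, we know of no earlier $k^{1+\Omega(1)}$ lower bound on queries or kernel size. Theorem 1.3 adapts the iterated sampling of [14, 15] to the GPIS oracle, and the lower bounds are our main contribution.

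For graphs, Fischer et al. [13] constructed $n^{\Omega(1/\log\log n)}$ edge-disjoint induced matchings of linear size. Whether $n^{\Omega(1)}$ is possible is open; see [16]. Alon, Moitra and Sudakov [2] decomposed nearly complete graphs into induced matchings of size $n^{1-o(1)}$, and related hypergraphs appear in [3]. A constant gap in our reduction needs matchings of linear size.

Our construction combines concentration in a high-dimensional grid, as in [2], with the graphs of [13] and the two-server scheme of Chor et al. [8]. Packing many instances into a dense hypergraph is the strategy of [10].

### Organization of the paper

Section 2 collects the tools we use. Section 3 proves Theorem 1.3, Section 4 proves Theorems 1.1 and 1.4, and Section 5 proves Theorem 1.2. Section 6 lists what remains open.

## 2 Preliminaries

### 2.1 Notations and definitions

We write $[n]=\{1,\dots,n\}$. The numbers $d$ and $\alpha$ are fixed, and hidden constants may depend on them. Norms are Euclidean.

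A hypergraph has *rank at most $d$* if all its hyperedges are non-empty and have at most $d$ vertices. For positive vertex weights $\omega$, the minimum weight of a hitting set is denoted by $\tau_\omega$.

In an *oracle protocol* [10], a polynomial-time player holds the input and talks to a computationally unbounded oracle. The cost is the number of bits that the player sends. For $O(\log s)$ bits, the player can request any polynomial-size object that depends only on a length parameter $s$. We call such objects *advice*.

### 2.2 Technical preliminary

Our hard instances are weighted. The first observation removes the weights.

**Observation 2.1.** *Let $1\le\alpha<\alpha'$, let $U$ be a set with positive weights $\omega$, and let $k\ge\alpha'|U|/(\alpha'-\alpha)$ be an integer. Every hypergraph $\mathcal G$ on $U$ of rank at most $d$ can be turned into a $d$-uniform hypergraph $\mathcal H$ on $O(k+k\,\omega(U))$ vertices such that*
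$$\tau_\omega(\mathcal G)\le1\ \Rightarrow\ \tau(\mathcal H)\le k,\qquad \tau_\omega(\mathcal G)>\alpha'\ \Rightarrow\ \tau(\mathcal H)>\alpha k.$$
*The new vertex set does not depend on $\mathcal G$, and each hyperedge is transformed separately.*

*Proof.* Replace each $v\in U$ by $\lceil(k-|U|)\omega(v)\rceil$ copies, and add $\lceil\alpha k\rceil+d$ dummy vertices. Replace each hyperedge by all $d$-sets that contain a copy of each of its vertices.

A hitting set of weight at most $1$ has at most $k$ copies in total, and these hit $\mathcal H$.

Now let $\tau_\omega(\mathcal G)>\alpha'$ and $|S|\le\alpha k$. The vertices all of whose copies lie in $S$ have total weight at most $\alpha k/(k-|U|)\le\alpha'$. So they miss some hyperedge of $\mathcal G$. Take a copy outside $S$ of each vertex of this hyperedge, and fill up with dummies outside $S$. This gives a hyperedge of $\mathcal H$ missed by $S$. ∎

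**Proposition 2.2 (Disjointness [1]).** *Fix $p\ge2$. Suppose $p$ players hold subsets of $[t]$ that are either pairwise disjoint or have a common element. Deciding which, with probability at least $2/3$, requires $\Omega(t)$ bits of communication on a shared blackboard.*

If $\mathcal H$ is a union of hypergraphs held by the players, they can answer a GPIS query with one bit each. Communication lower bounds therefore imply query lower bounds.

**Proposition 2.3 (Complementary witness lemma [10]).** *Let $t=t(s)$ be polynomially bounded. Suppose an oracle protocol of cost $O(t\log t)$ decides whether at least one of $t$ given 3-CNF formulas, each of $s$ bits, is satisfiable. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

**Observation 2.4.** *An $\alpha$-approximate compression of size $O(k^e)$ gives an oracle protocol of cost $O(k^e)$ for $\alpha$-Gap-$d$-Hitting-Set.*

*Proof.* Compress $(\mathcal H,\lceil\alpha k\rceil)$, ask the oracle for an optimal solution, and lift it to a set $S$. Accept if $S$ is a hitting set of size at most $\alpha k$. If $\tau(\mathcal H)\le k$, then $\min\{|S|,\lceil\alpha k\rceil+1\}\le\alpha k$, so we accept. If $\tau(\mathcal H)>\alpha k$, we cannot accept. ∎

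**Proposition 2.5 (Short PCPs of proximity [5, 11]).** *There is an absolute constant $\rho\in(0,1]$ with the following property. Let $\mathcal C(\chi,W)$ be a Boolean circuit of size $s$, counting inputs, and let $\Gamma=\{\chi:\exists W\ \mathcal C(\chi,W)=1\}$. There is a 3-CNF formula $\varphi$ with $s\log^{O(1)}s$ clauses, in the variables $\chi$ and auxiliary variables, such that:*

- *every $\chi\in\Gamma$ extends to a satisfying assignment;*
- *for $0<\eta\le1$, if an assignment violates less than a $\rho\eta$ fraction of the clauses, then its $\chi$-part is within relative Hamming distance $\eta$ of a member of $\Gamma$.*

This is usually stated without the witness $W$. To obtain the form above, repeat $\chi$ until its copies fill at least half of the input. Let the circuit check that the copies agree, and identify them in $\varphi$.

Finally, let $\gamma$ be the standard Gaussian measure in any dimension, and let $\bar\Phi(x)=\Pr[N(0,1)\ge x]$. Comparing densities gives $\bar\Phi(x+1)\le e^{-x}\bar\Phi(x)$. Since $\bar\Phi(1)<1/6$, the Gaussian isoperimetric inequality has the following special case.

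**Proposition 2.6 ([7]).** *If $\gamma(E)\ge1/6$ and $R\ge0$, then $\gamma\{x:\operatorname{dist}(x,E)\ge R+1\}\le\bar\Phi(R)$.*

## 3 Algorithm for $\alpha$-Gap-$d$-Hitting-Set

The following statement, with $r=\lfloor\alpha\rfloor$, implies Theorem 1.3.

**Theorem 3.1.** *Let $r\ge1$ be a fixed integer and $\beta=(d-1)/r$. There is an algorithm that makes $k^{1+\beta}\log^{O(1)}n$ GPIS queries and either rejects or outputs at most $rk$ vertices. With probability $1-O(1/n)$, any set it outputs is a hitting set, and it rejects only if $\tau(\mathcal H)>k$.*

The algorithm groups the hyperedges into about $k^d$ cells. Each round spends $k$ vertices to cut the number of unfinished cells by a factor $k^\beta$. We use two known subroutines.

- A hyperedge witnessing a Yes answer can be found with $O(\log n)$ GPIS queries [6].
- In a $d$-uniform hypergraph with $n'$ vertices and $e\ge1$ hyperedges, $\log^{O(1)}n'$ GPIS queries produce either a hyperedge or Fail. Each hyperedge is produced with probability at least $1/(2e)$ [9].

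**Cells.** We may assume $k\le n$. Let $T$ and $b$ be sufficiently large multiples of $\lceil\log n\rceil$. Choose independent uniformly random maps $h_1,\dots,h_T$ from the vertices to $[d]\times[k]$, and call the sets $h_i^{-1}(p,j)$ *parts*.

A *cell* is a tuple $(i,j_1,\dots,j_d)$. It contains the hyperedges with one vertex in each of the parts $h_i^{-1}(p,j_p)$, $p\in[d]$. A *candidate* is a set of at most $k$ vertices with at most $b$ in each part.

With probability $1-O(1/n)$, both of the following hold.

- Every hyperedge lies in a cell. Indeed, each $h_i$ places it in one with probability $d!/d^d$.
- If $\tau(\mathcal H)\le k$, then a fixed optimal hitting set is a candidate. Indeed, it has more than $b$ vertices in a given part with probability at most $1/b!$.

For a vertex set $X$, a cell is *$X$-live* if it contains a hyperedge disjoint from $X$. The $X$-live cells form a $d$-uniform hypergraph on the triples $(i,p,j)$. A GPIS query to this hypergraph costs at most $d!\,T$ queries to $\mathcal H$: fix $i$ and an assignment of the $d$ query sets to the values of $p$, and query the corresponding unions of parts with $X$ removed. So we can test for live cells, and sample them, with $\log^{O(1)}n$ queries.

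**Lemma 3.2 (Scanning a cell).** *Given a cell and a set $X$, we can find a family $\mathcal R$ of hyperedges of the cell with $\log^{O(1)}n$ queries such that the following holds with probability at least $1-n^{-d-3}$. For every candidate $S$ that hits $\mathcal R$, the cell is not $(X\cup S)$-live.*

*Proof.* Repeat the following $O(b^{d+1}\log n)$ times. Keep each vertex outside $X$ independently with probability $1/(2db)$. If the kept vertices span a hyperedge of the cell, add one to $\mathcal R$.

Let $Y$ have at most $db$ vertices, and suppose a hyperedge $E$ of the cell avoids $X\cup Y$. A repetition keeps all of $E$ and none of $Y$ with probability at least $(2db)^{-d}/2$. In that case $Y$ does not hit $\mathcal R$. Take a union bound over the at most $(n+1)^{db}$ sets $Y$. The lemma follows because a candidate has at most $db$ vertices in the parts of the cell. ∎

**Algorithm 1.**

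1. Set $X=\emptyset$ and $N=\Theta(k^{1+\beta}T\log n)$, with a large enough constant.
2. Repeat $r$ times, stopping early if no cell is $X$-live:
   - Run the sampler for $X$-live cells $N$ times, and scan every cell it returns.
   - Find a candidate that hits all hyperedges found, and add it to $X$. Reject if there is none.
3. Output $X$ if no cell is $X$-live. Otherwise reject.

*Proof of Theorem 3.1.* The query bound is immediate. Any output has at most $rk$ vertices, and it is a hitting set provided every hyperedge lies in a cell.

Suppose $\tau(\mathcal H)\le k$. Except with probability $O(1/n)$, Step 2 always finds a candidate and all scans succeed. Then no sampled cell is live at the end of its round.

Consider a candidate that would leave more than a $k^{-\beta}$ fraction of the currently live cells live. All $N$ samples miss these cells with probability at most $(1-k^{-\beta}/2)^N$. There are at most $(n+1)^k$ candidates. So with probability $1-O(1/n)$, each round divides the number of live cells by at least $k^\beta$.

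After $r-1$ rounds, at most $Tk^{d-(r-1)\beta}=Tk^{1+\beta}$ cells are live. With probability $1-O(1/n)$ the last round samples all of them, and the algorithm outputs $X$. ∎

## 4 Lower bound for small ratios

In this section $d\ge3$ and $m$ is a large integer. Put
$$C=\lfloor m^{1/10}\rfloor,\qquad X=\{0,\dots,C-1\}^m.$$
Then $|X|=2^{\Theta(m\log m)}$, so $2^{O(m)}=|X|^{o(1)}$. Increasing $m$ by one multiplies $|X|$ by $|X|^{o(1)}$.

The main lemma packs $|X|^{d-o(1)}$ bits into an instance on about $|X|$ vertices, with a constant gap.

**Lemma 4.1 (Proof in Section 4.2).** *There are an absolute constant $c>0$, an index set $\mathcal A$ of size $|X|^{d-1-o(1)}$ and an integer $N=\Theta(|X|)$ with the following property. Let $\Psi(P,Q,W)$ be a circuit with $P,Q\in\{0,1\}^N$. There is a weighted set $U$ with $|U|\le(|X|+|\Psi|)^{1+o(1)}$ and $\omega(U)=2$, on which any strings $(P_{\mathbf a},Q_{\mathbf a})_{\mathbf a\in\mathcal A}$ define a hypergraph $\mathcal G=\mathcal G_P\cup\mathcal G_Q$ of rank at most $d$ such that:*

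*(a) $\mathcal G_P$ depends only on the $P_{\mathbf a}$, and $\mathcal G_Q$ only on the $Q_{\mathbf a}$. Both are computable in polynomial time from advice independent of the strings.*

*(b) If $\Psi(P_{\mathbf a},Q_{\mathbf a},\cdot)$ is satisfiable for some $\mathbf a$, then $\tau_\omega(\mathcal G)\le1$.*

*(c) Otherwise $\tau_\omega(\mathcal G)>1+2c/d$.*

*Proof of Theorem 1.1.* We apply Observation 2.1 with $\alpha=1+c/d$ and $\alpha'=1+2c/d$.

(i) Let $\Psi$ test whether $P$ and $Q$ have a common $1$. Given a large $k$, take the largest $m$ for which Observation 2.1 applies. Then $|X|\ge k^{1-o(1)}$. Two players split their inputs to Disjointness on $|\mathcal A|N\ge k^{d-o(1)}$ elements into blocks $P_{\mathbf a}$ and $Q_{\mathbf a}$. One builds $\mathcal G_P$ and the other builds $\mathcal G_Q$.

The resulting $d$-uniform hypergraph has $O(k)$ vertices. It has $\tau\le k$ if the inputs intersect, and $\tau>\alpha k$ otherwise. Proposition 2.2 gives the bound.

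(ii) Let $B$ be a large constant. Given $s$, take the least $m$ with $|X|\ge s^B$. Let each $P_{\mathbf a}$ list $\lfloor N/s\rfloor$ formulas of $s$ bits, and let each $Q_{\mathbf a}$ be zero. Let $\Psi$ check that $W$ satisfies one of the formulas in $P$. Then $|\Psi|\le|X|s^{b}$ for an absolute constant $b$.

This reduces the OR of $t=s^{Bd-1\pm o(1)}$ formulas to $\alpha$-Gap-$d$-Hitting-Set with $k\le s^{B+b+o(1)}$. If $B\epsilon>bd+1$, then $k^{d-\epsilon}=O(t)$. Observation 2.4 and Proposition 2.3 finish the proof. ∎

### 4.1 Dense hypergraphs with induced matchings of linear size

The next lemma implies Theorem 1.4. We write $V(M)$ for the set of vertices covered by a matching $M$.

**Lemma 4.2.** *There are a set $V=X\times V'$ with $|V'|=2^{O(m)}$, a set $\mathcal A$ of size $|X|^{d-1-o(1)}$, and matchings $M_{\mathbf a}\subseteq V_1\times\dots\times V_d$ for $\mathbf a\in\mathcal A$, where the $V_p$ are disjoint copies of $V$, such that:*

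*(a) If $\mathbf a\ne\mathbf b$, no hyperedge of $M_{\mathbf a}$ lies inside $V(M_{\mathbf b})$.*

*(b) For each $\mathbf a$ and all but an $o(1)$ fraction of $x\in X$, the matching $M_{\mathbf a}$ covers at least $|V'|/100$ vertices of $\{x\}\times V'$ in $V_1$.*

*(c) A circuit of size $|X|^{1+o(1)}$ maps $\mathbf a$ to the indicator vector of $V(M_{\mathbf a})$.*

We start from the perfect matchings $\{(x,x+a_2,\dots,x+a_d):x\in X\}$, with addition modulo $C$. If no coordinate wrapped around, inner products would tell these matchings apart. For small shifts, wrap-around is confined to a sparse set of coordinates determined by $x$. On that set, two shifts can be compared through short fingerprints.

The difficulty is that only the first vertex determines the sparse set. Following [8], we give the second and third vertices one additive share of it each. This is where $d\ge3$ is needed.

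Fingerprints are compared by the construction of Fischer et al. [13], which we prove in the form we use.

**Claim 4.3.** *Let $|\Sigma|\le2^\ell$ with $\ell\ge2$. There are a set $Z$ of size $2^{O(\ell\log\ell)}$ and, for each $\sigma\in\Sigma$, a bijection $\pi_\sigma:L_\sigma\to R_\sigma$ between subsets of $Z$ with $|L_\sigma|\ge|Z|/10$, such that*
$$\xi\in L_\sigma\cap L_{\tilde\sigma}\ \text{ and }\ \pi_\sigma(\xi)\in R_{\tilde\sigma}\quad\Longrightarrow\quad\sigma=\tilde\sigma.$$

*Proof.* Let $q=40\ell$. By Hoeffding's inequality and a union bound, there are vectors $e_\sigma\in\{\pm1\}^q$ with pairwise inner products at most $q/2$. Put
$$Z=[q^2]^q\times\mathbb Z_{4q},\qquad \phi_\sigma(u,\theta)=\langle u,e_\sigma\rangle+\theta \bmod 4q.$$

Let $L_\sigma$ consist of the pairs $(u,\theta)$ with $\phi_\sigma(u,\theta)\in[0,q/2)$ and no coordinate of $u$ equal to $1$ or $q^2$. Its density is at least $(1-2/q)/8\ge1/10$. Let $\pi_\sigma(u,\theta)=(u+e_\sigma,\theta)$ and $R_\sigma=\pi_\sigma(L_\sigma)$. On $R_\sigma$, the function $\phi_\sigma$ takes values in $[q,3q/2)$.

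If $\sigma\ne\tilde\sigma$ and $\xi\in L_\sigma\cap L_{\tilde\sigma}$, then $\phi_{\tilde\sigma}(\pi_\sigma(\xi))$ lies in $[-q,q)$ modulo $4q$. Hence $\pi_\sigma(\xi)\notin R_{\tilde\sigma}$. ∎

*Proof of Lemma 4.2.* Let $A$ be the largest power of two that is at most $C/\log^2m$, and let $w=\lceil2m/\log^2m\rceil$. Let $\mathcal A$ consist of all tuples $\mathbf a=(a_2,\dots,a_d)$ with $a_p\in\{0,\dots,A-1\}^m$. Then $|\mathcal A|=A^{m(d-1)}=|X|^{d-1-o(1)}$.

**Fingerprints.** Let $\mathbb F$ be a field of characteristic two with $m\le|\mathbb F|<2m$. Take vectors $H_1,\dots,H_m\in\mathbb F^w$, any $w$ of which are linearly independent, such as the columns of a Vandermonde matrix. Fix an injection $\iota:\{0,\dots,A-1\}\to\mathbb F$. For $a\in\{0,\dots,A-1\}^m$ and $z\in\{0,1\}^m$, define
$$f(a,z)=\sum_{j:\,z(j)=1}\iota(a(j))\,H_j.$$
This map has two properties.

- **(F1)** $f(a,z)+f(a,z')=f(a,z\oplus z')$.
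- **(F2)** If $f(a,z)=f(b,z)$, and $a$ and $b$ differ in at most $w$ coordinates of the support of $z$, then they agree on that support.

The *label* of $\mathbf a$ at $z$ is
$$\sigma(\mathbf a,z)=\big(f(a_p,z),\ f(a_p,\mathbf 1),\ \|a_p\|^2\big)_{p=2}^d.$$
It has $O(w\log m)=O(m/\log m)$ bits. Applying Claim 4.3 to the set of labels gives a set $Z$ of size $2^{O(m)}$.

**Good points.** Call $y\in X$ *typical* for $a$ if
$$\big|\big\langle a,\ y-\tfrac{C-1}{2}\mathbf 1\big\rangle\big|\le m^{4/5}.$$
For uniform $y$, the inner product has mean $0$ and variance at most $mC^4\le m^{7/5}$. So $y$ is typical with probability at least $1-m^{-1/5}$.

Let $\kappa(x)\in\{0,1\}^m$ mark the coordinates $j$ with $x(j)\ge C-A$. Call $x$ *good* for $\mathbf a$ if:

- $\kappa(x)$ has at most $w$ ones;
- for every $p$, both $x$ and $y_p:=(x+a_p)\bmod C$ are typical for $a_p$.

For uniform $x$, each $y_p$ is uniform, and the number of ones in $\kappa(x)$ is binomial with mean at most $w/2$. Hence a $1-o(1)$ fraction of all $x$ is good for $\mathbf a$.

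**The matchings.** Let $V'=\{0,1\}^m\times Z\times Z$. Choose $x$ good for $\mathbf a$ and $z\in\{0,1\}^m$, and put
$$z'=z\oplus\kappa(x),\qquad\sigma=\sigma(\mathbf a,z),\qquad\sigma'=\sigma(\mathbf a,z').$$
Choose $\xi\in L_\sigma$ and $\xi'\in L_{\sigma'}$, and put $\eta=\pi_\sigma(\xi)$ and $\eta'=\pi_{\sigma'}(\xi')$. For every such choice, $M_{\mathbf a}$ contains the hyperedge
$$v_1=(x,z,\xi,\xi'),\qquad v_2=(y_2,z,\eta,\eta'),\qquad v_p=(y_p,z',\eta,\eta')\quad(3\le p\le d).\tag{1}$$

Given $\mathbf a$, any one of these vertices determines $x$, then $z$ and $z'$, and then $\xi$ and $\xi'$. So $M_{\mathbf a}$ is a matching. Each good $x$ contributes at least $|V'|/100$ hyperedges, which proves (b).

To test whether a fixed vertex lies in $V(M_{\mathbf a})$, recover $x$, $z$ and $z'$, check that $x$ is good, and compute the two labels. Then check the two $Z$-coordinates by table lookup. This takes $2^{O(m)}$ gates per vertex, which proves (c).

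**The matchings are induced.** Suppose all vertices of the hyperedge (1) lie in $V(M_{\mathbf b})$. The definition of $M_{\mathbf b}$ gives the following.

- From $v_1$: $\xi\in L_{\sigma(\mathbf b,z)}$, $\xi'\in L_{\sigma(\mathbf b,z')}$, and $x$ is typical for every $b_p$.
- From $v_2$: $\eta\in R_{\sigma(\mathbf b,z)}$.
- From $v_3$: $\eta'\in R_{\sigma(\mathbf b,z')}$.
- From $v_p$, for each $p\ge2$: $y_p$ is typical for $b_p$.

By Claim 4.3, $\sigma(\mathbf a,z)=\sigma(\mathbf b,z)$ and $\sigma(\mathbf a,z')=\sigma(\mathbf b,z')$.

Fix $p$. By (F1), $f(a_p,\kappa(x))=f(b_p,\kappa(x))$. By (F2), $a_p$ and $b_p$ agree on the support of $\kappa(x)$. Outside that support nothing wraps around, so $y_p-x$ agrees with $a_p$ there. The labels also give $\|a_p\|=\|b_p\|$. Therefore
$$\tfrac12\|a_p-b_p\|^2=\langle a_p-b_p,\ a_p\rangle=\langle a_p-b_p,\ y_p-x\rangle\le4m^{4/5}.$$
The last step uses that $x$ and $y_p$ are typical for both $a_p$ and $b_p$.

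So $a_p$ and $b_p$ differ in at most $8m^{4/5}\le w$ coordinates. Since $f(a_p,\mathbf 1)=f(b_p,\mathbf 1)$, (F2) gives $a_p=b_p$. This holds for all $p$, which proves (a). ∎

### 4.2 Proof of Lemma 4.1

We build a formula in two portions. The first forces an assignment to describe one matching $M_{\mathbf a}$ and one pair $(P,Q)$ for which $\Psi$ is satisfiable. The second forces this pair to be $(P_{\mathbf a},Q_{\mathbf a})$.

Take the matchings of Lemma 4.2. By [19], there is a code $\mathrm{Enc}:\{0,1\}^N\to\{0,1\}^X$ with $N=\Theta(|X|)$, encoding circuits of linear size, and relative distance at least an absolute constant $\delta>0$. For $v\in V_1$, let $x(v)$ be its $X$-coordinate.

**The formula.** There are $(d+4)|V|$ *main* variables. They are $s_v$ for $v\in V_1\cup\dots\cup V_d$, and $p_{v,i}$ and $q_{v,i}$ for $v\in V_1$ and $i\in\{0,1\}$. The assignment $\chi(\mathbf a,P,Q)$ sets
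$$s_v=[v\in V(M_{\mathbf a})],\qquad p_{v,i}=s_v\wedge[\mathrm{Enc}(P)_{x(v)}=i],\qquad q_{v,i}=s_v\wedge[\mathrm{Enc}(Q)_{x(v)}=i].$$

Let $\Gamma$ be the set of all $\chi(\mathbf a,P,Q)$ for which $\Psi(P,Q,\cdot)$ is satisfiable. Given the witness $(\mathbf a,P,Q,W)$, membership in $\Gamma$ is checked by a circuit of size $|X|^{1+o(1)}+|\Psi|$, by Lemma 4.2(c). Let $\varphi$ be the formula from Proposition 2.5. It does not depend on the strings $P_{\mathbf a},Q_{\mathbf a}$.

For each $\mathbf a$ and each $(v_1,\dots,v_d)\in M_{\mathbf a}$, add the *$P$-clause*
$$\neg p_{v_1,i}\vee\neg s_{v_2}\vee\dots\vee\neg s_{v_d},\qquad\text{where } i=1-\mathrm{Enc}(P_{\mathbf a})_{x(v_1)}.$$
Add the analogous *$Q$-clause*, using $q$ and $Q_{\mathbf a}$.

**The hypergraph.** Spread weight $1/2$ evenly over the main variables. Spread another $1/2$ over all variables in proportion to their number of occurrences in $\varphi$. Let $U$ be the set of literals, each with the weight of its variable. Then $\omega(U)=2$.

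The hyperedges of $\mathcal G_P$ are the pairs $\{u,\neg u\}$, the clauses of $\varphi$ and the $P$-clauses. The hyperedges of $\mathcal G_Q$ are the $Q$-clauses. Part (a) and the bounds on rank and size follow from the construction.

**Proof of (b).** Suppose $\Psi(P_{\mathbf a},Q_{\mathbf a},\cdot)$ is satisfiable. Extend $\chi(\mathbf a,P_{\mathbf a},Q_{\mathbf a})$ to a satisfying assignment of $\varphi$. A clause coming from $M_{\mathbf a}$ is satisfied by its first literal. A clause coming from another matching involves a vertex outside $V(M_{\mathbf a})$, by Lemma 4.2(a), and the literal of that vertex is true. So the true literals form a hitting set of weight $1$.

**Proof of (c).** Put $\eta=\delta/(500(d+4))$ and $\theta=\rho\eta/7$. Choose the absolute constant $c$ so that $2c/d\le\theta$ for all $d\ge3$.

Suppose $S$ is a hitting set of weight at most $1+\theta$. It contains a literal of every variable. So the set $D$ of variables with both literals in $S$ has weight at most $\theta$. Let $\psi$ be an assignment whose true literals all lie in $S$. It satisfies every clause that has no variable in $D$.

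The set $D$ accounts for at most a $2\theta$ fraction of the occurrences in $\varphi$. Hence $\psi$ violates at most a $6\theta<\rho\eta$ fraction of the clauses of $\varphi$. Its main part is therefore within relative distance $\eta$ of some $\chi=\chi(\mathbf a,P,Q)$ with $\Psi(P,Q,\cdot)$ satisfiable.

Call a main variable *bad* if it lies in $D$ or if $\psi$ and $\chi$ differ on it. The number of bad variables is at most
$$(2\theta+\eta)(d+4)|V|\le\delta|V|/250.$$

Suppose $P\ne P_{\mathbf a}$. Their encodings differ in at least $\delta|X|$ positions. By Lemma 4.2(b), $\chi$ then violates the $P$-clauses of at least $\delta|V|/200$ hyperedges of $M_{\mathbf a}$. These clauses share no variables, because $M_{\mathbf a}$ is a matching. Each must contain a bad variable, which is a contradiction.

So $P=P_{\mathbf a}$, and in the same way $Q=Q_{\mathbf a}$. Thus $\Psi(P_{\mathbf a},Q_{\mathbf a},\cdot)$ is satisfiable. ∎

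## 5 Lower bound for every ratio

For Theorem 1.2 we need many cheap sets with the following property. Any set that costs noticeably less than $r+1$ of them misses a hyperedge which all but $r$ of them hit.

**Lemma 5.1 (Proof in Section 5.3).** *For every integer $r\ge1$ and every $\epsilon\in(0,1)$ there is an integer $g$ such that the following holds for every fixed integer $D\ge1$ and all large $m$. There are a weighted set $U$ and subsets $C_1,\dots,C_t$ with*
$$|U|\le m^{(r/4+o(1))m},\qquad t=m^{(D/4\pm o(1))m},\qquad\omega(U)=O(1),$$
*such that:*

*(a) $\omega(C_i)\le1+\epsilon$ for all $i$.*

*(b) Every $S\subseteq U$ with $\omega(S)\le r+1-\epsilon$ is disjoint from some non-empty set $F$ of size at most $D+g$ that meets all but at most $r$ of the sets $C_i$.*

It is essential that $g$ does not depend on $D$.

*Proof of Theorem 1.2.* Let $r=\lfloor\alpha\rfloor$. Choose $\epsilon\in(0,1)$ so that
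$$\alpha':=\frac{r+1-\epsilon}{1+2\epsilon}>\alpha,$$
and take $g$ from Lemma 5.1. Put $d_0=\lceil(r+1)/\epsilon\rceil+2$ and $c_\alpha=g+rd_0+1$. Before applying Observation 2.1, we always divide the weights by $1+2\epsilon$.

For $F\subseteq U$, let $J(F)=\{i:F\cap C_i=\emptyset\}$. Let $\mathcal E$ be the family of all non-empty $F$ with $|F|\le D+g$ and $|J(F)|\le r$. By Lemma 5.1(b), $\tau_\omega(\mathcal E)>r+1-\epsilon$.

(i) Take $D=d-g$. Suppose $r+1$ players hold sets $P_1,\dots,P_{r+1}\subseteq[t]$. Player $j$ takes the hyperedges $F\in\mathcal E$ with $J(F)\cap P_j=\emptyset$.

If the sets have a common element $i$, then $C_i$ hits every hyperedge taken. If they are pairwise disjoint, each $J(F)$ meets at most $r$ of them, so every hyperedge of $\mathcal E$ is taken by some player.

Given a large $k$, choose the largest $m$ for which Observation 2.1 applies. Then $n=O(k)$ and $t\ge k^{D/r-o(1)}$. By Proposition 2.2, $\Omega(t)\ge\Omega(k^{d/r-c_\alpha})$ queries are needed.

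(ii) Take $D=d-g-rd_0$. Dinur, Guruswami, Khot and Regev [12] give a polynomial-time reduction from a 3-CNF formula to a $d_0$-uniform hypergraph $\mathcal K$ and an integer $k_0\ge1$ with the following property. If the formula is satisfiable, then $\tau(\mathcal K)\le k_0$. Otherwise $\tau(\mathcal K)>(d_0-2)k_0$. For formulas of $s$ bits, let $s_1=s^{O(1)}$ be an upper bound on $s$, on $k_0$ and on the number of vertices.

Choose the least $m$ with $m^{m/4}\ge s_1^2$. Then $t$ is polynomially bounded in $s$. Given $t$ formulas, compute their instances $(\mathcal K_i,k_i)$.

For each $j\in[s_1]$, add to $U$ a block of $s_1$ new vertices, each of weight $\epsilon/j$. Place $\mathcal K_i$ on block $k_i$. Then $\tau_\omega(\mathcal K_i)\le\epsilon$ if formula $i$ is satisfiable, and $\tau_\omega(\mathcal K_i)>r+1$ otherwise.

Let $\mathcal G$ consist of all sets
$$F\cup\bigcup_{i\in J(F)}E_i,\qquad\text{where }F\in\mathcal E\text{ and each }E_i\text{ is a hyperedge of }\mathcal K_i.$$
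Its rank is at most $D+g+rd_0=d$.

- If formula $i$ is satisfiable, then $C_i$ together with an optimal hitting set of $\mathcal K_i$ hits $\mathcal G$. Its weight is at most $1+2\epsilon$.
- If no formula is satisfiable, a set of weight at most $r+1-\epsilon$ misses some $F\in\mathcal E$ and a hyperedge of every $\mathcal K_i$. So it misses a hyperedge of $\mathcal G$.

Apply Observation 2.1 with the least admissible $k$, so that $k\le m^{(r/4+o(1))m}$. The sets $C_i$ and the numbers of copies are advice. Since $d/r-c_\alpha\le D/r-1$, we have $k^{d/r-c_\alpha}=O(t)$. Observation 2.4 and Proposition 2.3 finish the proof. ∎

**Corollary 5.2.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, Hitting-Set parameterized by the number $n$ of vertices has no $\alpha$-approximate compression of polynomial size, for any constant $\alpha$.*

*Proof.* The instances in part (ii) have total weight $O(s_1^2)=O(k)$, and hence $n=O(k^2)$. As in Observation 2.4, a compression of size $O(n^e)$ decides them by a protocol of cost $O(k^{2e})$. Choose $d$ with $d/r-c_\alpha\ge2e$. ∎

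The proof of Lemma 5.1 has two components. Section 5.1 shows that, once a short label of an index is known, a single vertex can identify the whole index. Section 5.2 shows that constantly many vertices can confine the label to a short list. In both cases the vertices can be chosen inside any set of large measure.

### 5.1 Identifying an index from a short label

All $o(1)$ terms below tend to zero with $m$, uniformly over the sets and indices involved.

**Lemma 5.3.** *For large $m$ there are a finite probability space $(Y,\nu)$, a finite set $\mathcal A$, an integer $B$ and a probability space $\Omega$ with*
$$m^{(1/4-o(1))m}\le|\mathcal A|\le|Y|\le m^{(1/4+o(1))m},\qquad\log B=O(m/\log^2m),$$
*together with sets $T_a\subseteq Y$ and maps $\lambda_a:\Omega\to[B]\cup\{\bot\}$ for $a\in\mathcal A$, such that:*

*(a) $\nu(T_a)=o(1)$ and $\Pr_u[\lambda_a(u)=\bot]=o(1)$ for every $a$.*

*(b) Say that $y$ **isolates** $(u,i)$ if at most one $a\in\mathcal A$ satisfies both $\lambda_a(u)=i$ and $y\notin T_a$. Let $G\subseteq Y$ with $\nu(G)\ge1/2$. With probability $1-o(1)$ over $u\in\Omega$, every pair $(u,i)$ with $i\in[B]$ is isolated by some $y\in G$.*

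*Proof.* Put
$$K=\sqrt m/\log m,\qquad h=m^{-1/4},\qquad\theta=m^{-1/4}\log^2m.$$
Let $\mathcal A$ be a maximal set of unit vectors in $\mathbb R^m$ with pairwise distances greater than $\theta$. The balls of radius $\theta/2$ around them are disjoint, and the balls of radius $2\theta$ cover the shell $1-\theta\le\|x\|\le1$. Comparing volumes gives $\theta(2\theta)^{-m}\le|\mathcal A|\le(3/\theta)^m$.

Let $B=\lceil m/\bar\Phi(K)\rceil$, so $\log B=O(K^2)$. A point $u\in\Omega$ is a list $u(1),\dots,u(B)$ of independent standard Gaussian vectors in $\mathbb R^m$. Let $\lambda_a(u)$ be the least $i$ with $\langle u(i),a\rangle\ge K$, or $\bot$ if there is none. The value $\bot$ has probability at most $e^{-m}$.

For $x\in\mathbb R^m$, let $\mathrm{rd}(x)$ be obtained by rounding each coordinate independently to an adjacent multiple of $h$, preserving its expectation. Let $Y=h\mathbb Z^m\cap[-\log m,\log m]^m$. The size bounds follow. For Gaussian $x$, the point $\mathrm{rd}(x)$ lies in $Y$ with probability $1-o(1)$. Let $\nu$ be its law conditioned on this event.

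Put $T_a=\{y\in Y:\langle y,a\rangle>\log m\}$. Before conditioning, $\langle\mathrm{rd}(x),a\rangle$ has mean $0$ and variance at most $2$. Chebyshev's inequality completes (a).

For (b), let $E=\{x:\Pr[\mathrm{rd}(x)\in G]\ge1/4\}$. Then $\gamma(E)\ge1/4-o(1)\ge1/6$. By Proposition 2.6, the probability that some $u(i)$ is at distance at least $K+2$ from $E$ is at most
$$B\,\bar\Phi(K+1)\le(m+1)e^{-K}=o(1).$$

Assume this does not happen, and fix $i$. Choose $x\in E$ with $\|u(i)-x\|<K+2$. The rounding error $\Delta=\mathrm{rd}(x)-x$ always satisfies $\|\Delta\|^2\le mh^2=K\log m$. The variable $\langle u(i)-x,\Delta\rangle$ has mean $0$ and variance at most $(K+2)^2h^2$. So its absolute value is at most $K$ with probability $1-o(1)$.

Since $x\in E$, some such rounding $y$ lies in $G$. It satisfies
$$\|u(i)-y\|^2\le(K+2)^2+2K+K\log m\le K^2+2K\log m.$$

Now suppose $\lambda_a(u)=i$ and $y\notin T_a$. Then $\langle u(i)-y,a\rangle\ge K-\log m$, and hence
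$$\|u(i)-y-Ka\|^2\le(K^2+2K\log m)-2K(K-\log m)+K^2=4K\log m.$$
Any two such vectors $a$ are within distance $4\sqrt{(\log m)/K}=4m^{-1/4}\log m<\theta$. So there is at most one. ∎

We need $r$ simultaneous copies of this property. For $G\subseteq Y^r$, call $\mathbf u=(u_1,\dots,u_r)\in\Omega^r$ *$G$-good* if, for every $(i_1,\dots,i_r)\in[B]^r$, there is $(y_1,\dots,y_r)\in G$ such that $y_j$ isolates $(u_j,i_j)$ for all $j$.

**Claim 5.4.** *A random $\mathbf u$ fails to be $G$-good with probability at most $2^r(1-\nu^r(G))+o(1)$.*

*Proof.* Let $G_0=G$. For $j\in[r]$, let $G_j\subseteq\Omega^j\times Y^{r-j}$ consist of the tuples $(u_1,\dots,u_j,y_{j+1},\dots,y_r)$ with the following property. For every $i\in[B]$, some $y_j$ isolates $(u_j,i)$ and satisfies $(u_1,\dots,u_{j-1},y_j,\dots,y_r)\in G_{j-1}$.

Let $\epsilon_j$ be the measure of the complement of $G_j$. Fix all coordinates except the $j$-th at random. By Markov's inequality, the section of $G_{j-1}$ has measure below $1/2$ with probability at most $2\epsilon_{j-1}$. Otherwise Lemma 5.3(b) applies to it. So $\epsilon_j\le2\epsilon_{j-1}+o(1)$.

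Every $\mathbf u\in G_r$ is $G$-good, as we can choose $y_r,y_{r-1},\dots,y_1$ in this order. ∎

### 5.2 Confining a label to a short list

**Lemma 5.5.** *For every $\kappa\in(0,1)$ there is an integer $L$ such that the following holds for all large $\ell$. Let $|\Sigma|\le2^\ell$. There are a finite probability space $(Z,\mu)$ with $|Z|\le2^{O_\kappa(\ell\log\ell)}$ and sets $Z_\sigma\subseteq Z$ for $\sigma\in\Sigma$ such that:*

*(a) $\mu(Z_\sigma)\le\kappa$ for every $\sigma$.*

*(b) Every $G\subseteq Z$ with $\mu(G)\ge1/2$ contains a non-empty set of at most $L$ points that meets $Z_\sigma$ for all but at most $L$ labels $\sigma$.*

*Proof.* Choose an integer $q$ with $(1-\bar\Phi(2))^q\le\kappa/2$, and then $R\ge2$ with $\bar\Phi(R-2)<2^{-q}$. For a suitable $\ell'=\Theta_\kappa(\ell)$, normalized random sign vectors give unit vectors $e_\sigma\in\mathbb R^{\ell'}$ with pairwise inner products at most $1/(2R^2)$.

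Partition the box $[-\ell',\ell']^{q\ell'}$ into $2^{O_\kappa(\ell\log\ell)}$ cubes of diameter at most $1$, and let $Z$ be the set of their centers. The box has Gaussian measure at least $1/2$. Let $\mu$ give each center the Gaussian measure of its cube, conditioned on the box. Write points as $z=(z^1,\dots,z^q)$ with $z^i\in\mathbb R^{\ell'}$, and put
$$Z_\sigma=\{z\in Z:\langle z^i,e_\sigma\rangle\ge-1\text{ for all }i\}.$$
On the cubes of $Z_\sigma$, all $q$ inner products are at least $-2$. So $\mu(Z_\sigma)\le2(1-\bar\Phi(2))^q\le\kappa$.

For (b), the cubes of $G$ have Gaussian measure at least $1/4$. By Proposition 2.6, a Gaussian point is farther than $R$ from $G$ with probability less than $2^{-q}$. By symmetry and a union bound, there is an $x$ such that each of the $2^q$ points $(\pm x^1,\dots,\pm x^q)$ is within distance $R$ of a point of $G$. Choose one such point $z$ for each sign pattern, and let $F$ be the set of chosen points. The differences $\pm x^i-z^i$ form a collection of $q2^q$ vectors of norm at most $R$.

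Suppose $F\cap Z_\sigma=\emptyset$. Take the sign pattern with $\langle\pm x^i,e_\sigma\rangle\ge0$ for all $i$. Its chosen point has $\langle z^i,e_\sigma\rangle<-1$ for some $i$. So some vector $\Delta$ in the collection has $\langle\Delta,e_\sigma\rangle>1$.

If the same $\Delta$ serves $N$ labels, then summing over those labels gives
$$N^2\le\|\Delta\|^2\Big\|\sum_\sigma e_\sigma\Big\|^2\le R^2\Big(N+\frac{N^2}{2R^2}\Big).$$
Hence $N\le2R^2$, and we may take $L=\lceil q2^{q+1}R^2\rceil$. ∎

### 5.3 Proof of Lemma 5.1

The set $F$ will have three portions. The first leaves a list of at most $L$ labels. The second uses a hash function to cut the list to $r$ labels, and it accounts for almost all of the weight of each $C_i$. The third leaves at most one index for each remaining label.

**Constants.** Put
$$\delta=\frac{\epsilon}{4(r+1)},\qquad W=\frac{2(r+1)}{\delta},\qquad\kappa=\frac{\epsilon}{2W},\qquad W'=\frac{2^rD(r+1)}{\delta}.$$
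Take $L$ from Lemma 5.5 for this $\kappa$. Let $M$ be the least power of two with $M\ge L^2/\delta$, and let $g=L+M$. Then $g$ depends only on $r$ and $\epsilon$.

**Sites.** Take the objects of Lemma 5.3. Consider the following events in $\Omega^r$:

- for each $G\subseteq Y^r$, the event that $\mathbf u$ is $G$-good;
- for each $a\in\mathcal A$, the event that $\lambda_a(u_j)=\bot$ for some $j$.

There are $2^{|Y|^r}+|\mathcal A|$ of them. By Hoeffding's inequality and a union bound, there is a sample $\mathcal U$ of $m|Y|^r$ points of $\Omega^r$ on which the frequency of each event is within $m^{-1/4}$ of its probability. We call these points *sites*.

**Labels.** The sets $C_i$ are indexed by $\mathbf a=(a_1,\dots,a_D)\in\mathcal A^D$, so $t=|\mathcal A|^D$. The *label* of $\mathbf a$ at a site $\mathbf u$ is
$$\sigma(\mathbf a,\mathbf u)=\big(\lambda_{a_p}(u_j)\big)_{p\in[D],\,j\in[r]}\in\Sigma:=[B]^{D\times r}.$$
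It is undefined if some entry is $\bot$. For each $\mathbf a$, this happens at an $o(1)$ fraction of the sites.

Embed $\Sigma$ in $\mathbb F_2^\ell$ with $\ell=O(m/\log^2m)$, and take $(Z,\mu)$ from Lemma 5.5. Identify $[M]$ with $\mathbb F_2^{\log_2M}$, and let $\mathcal F$ be the family of all linear maps from $\mathbb F_2^\ell$ to $[M]$. Two distinct labels collide under a random $f\in\mathcal F$ with probability $1/M$. Both $Z$ and $\mathcal F$ have size $2^{O(m)}$.

**The ground set.** The set $U$ is the disjoint union of:

- the *list vertices* $(\mathbf u,z)\in\mathcal U\times Z$, with weight $W\mu(z)/|\mathcal U|$;
- the *hash vertices* $(\mathbf u,f,i)\in\mathcal U\times\mathcal F\times[M]$, each with weight $1/(|\mathcal U||\mathcal F|)$;
- copies $U_1,\dots,U_D$ of $Y^r$, in which $\mathbf y$ has weight $W'\nu^r(\mathbf y)$.

Thus $|U|\le|Y|^r2^{O(m)}$ and $\omega(U)=W+M+DW'$, as required.

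**The sets $C_{\mathbf a}$.** The set $C_{\mathbf a}$ consists of the following vertices.

- At each site $\mathbf u$ where $\sigma=\sigma(\mathbf a,\mathbf u)$ is defined, it contains $\{\mathbf u\}\times Z_\sigma$ and the vertices $(\mathbf u,f,f(\sigma))$ for all $f\in\mathcal F$.
- At each other site $\mathbf u$, it contains $\{\mathbf u\}\times Z$.
- In $U_p$, it contains every $\mathbf y$ that has a coordinate in $T_{a_p}$.

For large $m$,
$$\omega(C_{\mathbf a})\le1+W(\kappa+o(1))+DW'r\cdot o(1)\le1+\epsilon.$$
This proves (a).

**Choosing a site.** Let $\omega(S)\le r+1-\epsilon$. Choose $\mathbf u\in\mathcal U$ and $f\in\mathcal F$ uniformly and independently, and consider four events.

1. *$S$ contains at most $r$ of the vertices $(\mathbf u,f,i)$, $i\in[M]$.* Their expected number is at most $r+1-\epsilon$. By Markov's inequality, this event has probability at least $\epsilon/(r+1)=4\delta$.

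2. *The set $\{z:(\mathbf u,z)\notin S\}$ has measure at least $1/2$.* This fails with probability at most $2(r+1)/W=\delta$. At each site where it holds, fix a set $F_{\mathbf u}$ as in Lemma 5.5(b). Let $\Lambda_{\mathbf u}$ be the list of at most $L$ labels $\sigma$ with $F_{\mathbf u}\cap Z_\sigma=\emptyset$. At other sites put $\Lambda_{\mathbf u}=\emptyset$.

3. *$f$ is injective on $\Lambda_{\mathbf u}$.* The list does not depend on $f$, so this fails with probability at most $L^2/M\le\delta$.

4. *$\mathbf u$ is $(U_p\setminus S)$-good for every $p\in[D]$.* By Claim 5.4 and the choice of $\mathcal U$, this fails with probability at most $D2^r(r+1)/W'+o(1)=\delta+o(1)$.

So some pair $(\mathbf u,f)$ satisfies all four events. Fix such a pair.

**Choosing $F$.** By events 1 and 3, at most $r$ labels $\sigma\in\Lambda_{\mathbf u}$ satisfy $(\mathbf u,f,f(\sigma))\in S$. List them as $\sigma^1,\dots,\sigma^r$, adding arbitrary labels if there are fewer.

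By event 4, for each $p\in[D]$ there is $\mathbf y^p\in U_p\setminus S$ whose $j$-th coordinate $y^p_j$ isolates $(u_j,\sigma^j_{p,j})$, for every $j\in[r]$. Put
$$F=(\{\mathbf u\}\times F_{\mathbf u})\ \cup\ \big(\{(\mathbf u,f,i):i\in[M]\}\setminus S\big)\ \cup\ \{\mathbf y^1,\dots,\mathbf y^D\}.$$
This set avoids $S$ and has at most $L+M+D=D+g$ elements.

Suppose $F\cap C_{\mathbf a}=\emptyset$. The first portion shows that $\sigma=\sigma(\mathbf a,\mathbf u)$ is defined and lies in $\Lambda_{\mathbf u}$. The second shows that $(\mathbf u,f,f(\sigma))\in S$. Hence $\sigma=\sigma^j$ for some $j\in[r]$.

For every $p$ we then have $\lambda_{a_p}(u_j)=\sigma^j_{p,j}$, and the third portion gives $y^p_j\notin T_{a_p}$. By isolation, these two conditions determine $a_p$. So each $j$ accounts for at most one $\mathbf a$, and $F$ misses at most $r$ of the sets $C_{\mathbf a}$. This proves (b). ∎

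## 6 Conclusion

For $d\ge3$, approximating $d$-Hitting-Set within a small constant ratio has the same exponent as solving it exactly, both for GPIS queries and for kernels. For an arbitrary constant ratio $\alpha$, the query exponent lies between $d/\lfloor\alpha\rfloor-c_\alpha$ and $1+(d-1)/\lfloor\alpha\rfloor$.

Three questions remain.

1. Our lower bounds do not cover Vertex Cover, the case $d=2$. That case is connected to the open problem on the density of graphs with induced matchings of linear size [14, 16].
2. We have not determined the additive constant in the exponent. In particular, is the exponent exactly $d$ for every $\alpha<2$ once $d$ is large enough?
3. Algorithm 1 solves several instances adaptively, so it does not give a kernel. For $\alpha\ge2$, we do not know whether approximate kernels of size $k^{d/\lfloor\alpha\rfloor+O_\alpha(1)}$ exist.
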